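\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,hyperref}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\bo}{\boldsymbol}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Decay of Correlations for Random L-S-V Maps\\ via Monotone Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Quas and Tanzi studied i.i.d.\ compositions of Liverani-Saussol-Vaienti (L-S-V) maps with parameters in $[\alpha,\beta]$, where $\alpha<1$ lies in the support of the sampling distribution and $\beta$ may exceed $1$. They proved that there is an absolutely continuous stationary measure, and that annealed correlations are $\mc O(n^{1-\gamma})$ for every $1<\gamma<1/\alpha$. We give a short elementary proof. A non-increasing density has a concave distribution function, so Jensen's inequality lets us replace the random inverse branch by its mean. This yields a uniform lower bound on the evolved densities, and the theorem follows by repeatedly subtracting constants. There is no inducing, distortion estimate or spectral theory. The proof needs no upper bound on the parameters and allows observables of bounded variation. We also deduce the theorem of the same authors on bounded observables and heavy-tailed parameter distributions.
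\end{abstract}

\section{Introduction}

For $\omega>0$, the L-S-V map \cite{LSV} with parameter $\omega$ is
\[
f_\omega(x)=\begin{cases}
x\bigl(1+(2x)^\omega\bigr),& 0\le x<\frac12,\\
2x-1,&\frac12\le x\le 1.
\end{cases}
\]
The origin is a neutral fixed point, and the larger $\omega$ is, the longer orbits linger near it. If $\omega<1$, there is an absolutely continuous invariant probability measure. Its correlations are $\mc O(n^{1-1/\omega})$ \cite{Young}, and this rate is optimal \cite{Sarig,Gouezel}. If $\omega\ge1$, the absolutely continuous invariant measure is infinite.

Suppose now that the parameter is drawn afresh at each step from a distribution $\nu$. For finitely many parameters in $(0,1]$, the annealed rate of mixing is set by the smallest one \cite{BBD,BB}. Bose, Quas and Tanzi \cite{BQT} treated an arbitrary $\nu$ on a compact interval $[\alpha,\beta]$ with $\alpha<1$, allowing $\beta>1$. Their proof bounds the distortion of random compositions, estimates return times to $[\frac12,1]$ by Hoeffding's inequality, and establishes a spectral gap and aperiodicity for the induced operator. It then applies Gou\"ezel's operator renewal theorem \cite{Gouezel} and extends the outcome to observables supported on the whole interval. Their distortion bound depends on $\beta$, and they handle power law distributions on $[\alpha,\infty)$ by a second argument, based on a theorem of Tuominen and Tweedie \cite{TT}. The coupling method of Korepanov and Lepp\"anen \cite{KL21,KL24}, which gives sharp rates for sequential and quenched compositions, also works with first returns and bounded distortion.

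Here we prove the main theorem of \cite{BQT} directly on $[0,1]$. The argument rests on a single inequality, \eqref{Eq:Key} below, for the mass that a non-increasing density places near the origin. Applied once, it shows that a certain class of densities is invariant. Iterated, it shows that each member of the class is eventually bounded below by a fixed fraction of its mass. This fraction can be cancelled between two densities, and the remainders still belong to the class, so the step can be repeated at once. The complete proof occupies Sections \ref{Sec:Mass} and \ref{Sec:Coupling} and quotes nothing beyond basic real analysis.

Several ingredients come from earlier work. Lasota and Yorke \cite{LY} observed that convex branches preserve non-increasing densities, and combined this with lower bounds to prove convergence. Cones of such densities with a bound near the origin are used in \cite{LSV,AHNTV} to obtain the rate for parameters below $1$, up to a logarithmic factor. Our invariant class is a variant of Murray's cone \cite{Murray}, in which the bound is placed on the distribution function. Monotone densities give the existence of stationary measures for random maps in \cite{IT,Zeegers}. Cancelling a common lower bound is Doeblin's argument. The closest use of it that we know is by Cui and Lepp\"anen \cite{CL}, who subtract constants from non-increasing densities to prove exponential loss of memory for random convex maps. They assume expansion on average at the origin, which excludes L-S-V maps. Finally, for a single map, \eqref{Eq:Key} comes from a standard renewal identity; see for instance the proof of \cite[Lemma 5.2]{KW}. The points that appear to be new are the removal of the randomness by Jensen's inequality, and the derivation from \eqref{Eq:Key} of a lower bound whose constant does not deteriorate with the waiting time.

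\section{Setting and Results}

Let $\nu$ be a Borel probability measure on $(0,\infty)$. Throughout, we fix $\gamma>1$ and assume that
\begin{equation}\label{Eq:H}\tag{\textbf{H}}
p:=\nu\bigl((0,1/\gamma]\bigr)>0.
\end{equation}
Put $\Omega=(0,\infty)^{\N_0}$, let $\sigma$ be the shift, and define
\[
F(\bo\omega,x)=(\sigma\bo\omega,f_{\omega_0}(x)),\qquad
f^n_{\bo\omega}=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}.
\]
A probability measure $\pi$ on $[0,1]$ is \emph{stationary} if $\nu^{\N_0}\otimes\pi$ is $F$-invariant. We write $m$ for Lebesgue measure on $[0,1]$, and set $m(g)=\int g\,dm$ and $\|\phi\|_{BV}=|\phi(1)|+\var\phi$. Observables are real-valued, and constants do not depend on them or on $n$.

\paragraph{Decay of correlations.} Our main statement is the following.

\begin{theorem}\label{Thm:Main}
Assume \eqref{Eq:H}. There is a unique absolutely continuous stationary probability measure $\pi$. Its density $h$ is non-increasing and bounded away from zero. There is a constant $C$ such that, for $\mu=m$ and for $\mu=\pi$,
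\begin{equation}\label{Eq:Corr}
\left|\iint\psi(f^n_{\bo\omega}(x))\,\phi(x)\,d\mu(x)\,d\nu^{\N_0}(\bo\omega)-\int\phi\,d\mu\int\psi\,d\pi\right|
\le\frac{C\,\|\phi\|_{BV}\|\psi\|_\infty}{n^{\gamma-1}}
\end{equation}
for all $\phi$ of bounded variation, all $\psi\in L^\infty(m)$ and all $n\ge1$.
\end{theorem}

If $\alpha\in(0,1)$ lies in the support of $\nu$, then \eqref{Eq:H} holds for every $1<\gamma<1/\alpha$. Lipschitz functions have bounded variation, so the case $\mu=m$ contains \cite[Theorem 2.1]{BQT}. If $\nu(\{\alpha\})>0$, we may also take $\gamma=1/\alpha$. Taking $\nu=\delta_\alpha$ recovers the optimal rate for a single map.

\paragraph{Bounded observables.} When the parameter has some continuous noise, no regularity of $\phi$ is needed.

\begin{theorem}\label{Thm:Linfty}
Assume \eqref{Eq:H}, and suppose that $\nu$ dominates a positive multiple of Lebesgue measure on some non-degenerate interval. Then \eqref{Eq:Corr} holds for all $\phi\in L^\infty(m)$, with $\|\phi\|_\infty$ in place of $\|\phi\|_{BV}$ and with a different constant $C$.
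\end{theorem}

This applies to the distributions with $\nu((t,\infty))=(t/\alpha)^{-\epsilon}$ for $t\ge\alpha$, where $0<\alpha<1$ and $\epsilon>0$. Any $\gamma\in(1,1/\alpha)$ can be increased slightly, so the bound is in fact $o(n^{1-\gamma})$, which is \cite[Theorem 2.2]{BQT}. We deduce Theorem \ref{Thm:Linfty} from Theorem \ref{Thm:Main} in Section \ref{Sec:Noise}. We do not treat the limit laws of \cite[Theorem 2.3]{BQT}.

\section{Bound on the Mass Near the Neutral Point}\label{Sec:Mass}

Let $v_\omega:[0,1]\to[0,\frac12]$ be the inverse of the left branch of $f_\omega$, extended by $v_\omega(1)=\frac12$. The averaged transfer operator is
\begin{equation}\label{Eq:P}
Pg(x)=\int g(v_\omega(x))\,v_\omega'(x)\,d\nu(\omega)+\tfrac12\,g\bigl(\tfrac{1+x}2\bigr).
\end{equation}
It is positive and preserves integrals, so it does not increase the norm of $L^1(m)$. Since $\omega_0$ is independent of $\sigma\bo\omega$, a change of variables on each branch shows that $F$ sends $\nu^{\N_0}\otimes g\,m$ to $\nu^{\N_0}\otimes(Pg)\,m$. Thus a probability density $g$ is stationary exactly when $Pg=g$, and
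\begin{equation}\label{Eq:Dual}
\iint\psi(f^n_{\bo\omega}(x))\,g(x)\,dm(x)\,d\nu^{\N_0}(\bo\omega)=\int\psi\,P^ng\,dm
\qquad(g\in L^1,\ \psi\in L^\infty).
\end{equation}

\begin{definition}
Iterate the mean inverse branch, setting
\[
a_0=1,\qquad a_{j+1}=\int v_\omega(a_j)\,d\nu(\omega),\qquad S_n=\sum_{j\ge n}a_j.
\]
Let $\mc D$ be the set of integrable non-increasing functions $g:(0,1]\to[0,\infty)$, and let
\[
\mc K=\Bigl\{g\in\mc D:\ m(g)\le1\ \text{ and }\int_0^{a_j}g\,dm\le S_j\text{ for all }j\ge0\Bigr\}.
\]
\end{definition}

Note that $\one\in\mc K$, because $a_j\le S_j$. Note also that a member of $\mc D$ lying below a member of $\mc K$ is itself in $\mc K$.

\begin{proposition}\label{Prop:K}
\begin{itemize}
\item[(i)] There is $A\ge1$ such that $S_n\le An^{1-\gamma}$ for all $n\ge1$.
\item[(ii)] $P\mc K\subset\mc K$.
\end{itemize}
\end{proposition}

The next lemma is used both for this proposition and in Section \ref{Sec:Coupling}. Put
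\[
\kappa=\int\frac{d\nu(\omega)}{2+\omega}\in(0,\tfrac12).
\]

\begin{lemma}\label{Lem:Key}
If $g\in\mc D$, then $Pg\in\mc D$,
\begin{equation}\label{Eq:Point}
g(\tfrac12)\le2m(g),\qquad Pg\ge\kappa\,g(\tfrac12)\ \text{ on }(0,1],
\end{equation}
and for every $j\ge0$
\begin{equation}\label{Eq:Key}
\int_0^{a_j}Pg\,dm\le\int_0^{a_{j+1}}g\,dm+\tfrac12\,a_j\,g(\tfrac12).
\end{equation}
\end{lemma}

\begin{proof}
The derivative $v_\omega'=\bigl(1+(1+\omega)(2v_\omega)^\omega\bigr)^{-1}$ is decreasing and at least $1/(2+\omega)$. Hence both terms of \eqref{Eq:P} are non-increasing, and the first is at least $\kappa g(\frac12)$. Also $m(g)\ge\int_0^{1/2}g\,dm\ge\frac12g(\frac12)$.

The function $G(x)=\int_0^xg\,dm$ is concave. Integrating \eqref{Eq:P} and applying Jensen's inequality gives
\[
\int_0^{a_j}Pg\,dm=\int G(v_\omega(a_j))\,d\nu(\omega)+\int_{1/2}^{(1+a_j)/2}g\,dm
\le G(a_{j+1})+\tfrac12\,a_j\,g(\tfrac12).\qedhere
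\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:K}]
(i) Let $x\in(0,1]$ and $v=v_\omega(x)$. Then $x=v+v(2v)^\omega\le2v$, so $x-v=v(2v)^\omega\ge\frac12x^{1+\omega}$. Integrating in $\omega$ and using \eqref{Eq:H}, we get
\[
0<a_{j+1}\le a_j\bigl(1-\tfrac p2\,a_j^{1/\gamma}\bigr).
\]
Since $(1-y)^{-1/\gamma}\ge1+y/\gamma$ for $0\le y<1$, it follows that $a_{j+1}^{-1/\gamma}\ge a_j^{-1/\gamma}+\frac p{2\gamma}$. Therefore $a_j\le(2\gamma/p)^\gamma j^{-\gamma}$ for $j\ge1$, and we sum over $j\ge n$.

(ii) If $g\in\mc K$, then $Pg\in\mc D$ and $m(Pg)\le1$. By \eqref{Eq:Point} and \eqref{Eq:Key},
\[
\int_0^{a_j}Pg\,dm\le S_{j+1}+a_j=S_j.\qedhere
\]
\end{proof}

\section{Coupling Approach}\label{Sec:Coupling}

Theorem \ref{Thm:Main} will follow from a loss of memory estimate that is uniform on $\mc K$.

\begin{proposition}\label{Prop:Loss}
There is $C_0$ such that, for all $g,\tilde g\in\mc K$ with $m(g)=m(\tilde g)$ and all $n\ge1$,
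\[
\|P^n(g-\tilde g)\|_1\le C_0\,n^{1-\gamma}.
\]
\end{proposition}

We first find a constant that can be subtracted from both evolved functions.

\begin{lemma}\label{Lem:Lower}
There is $c\in(0,1)$ such that, if $g\in\mc K$ and $N\ge1$ satisfy $S_N\le\frac14m(g)$, then $P^Ng\ge c\,m(g)$ on $(0,1]$.
\end{lemma}

\begin{proof}
Fix $L\ge1$ with $S_L\le\frac14$, and write $M=m(g)$. Applying \eqref{Eq:Key} for $j=0,1,\dots,N-1$ in turn gives
\[
M=\int_0^{a_0}P^Ng\,dm\le\int_0^{a_N}g\,dm+\frac12\sum_{j=0}^{N-1}a_j\,(P^{N-1-j}g)(\tfrac12).
\]
The integral on the right is at most $S_N\le M/4$. By the first inequality of \eqref{Eq:Point}, the terms with $j\ge L$ contribute at most $MS_L\le M/4$. For the terms with $j<L$, we use $a_j\le1$ and apply the second inequality of \eqref{Eq:Point} $j+1$ times: for every $x\in(0,1]$,
\[
(P^{N-1-j}g)(\tfrac12)\le\kappa^{-j-1}P^Ng(x)\le\kappa^{-L}P^Ng(x).
\]
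Hence $M\le\frac12M+\frac12L\kappa^{-L}P^Ng(x)$, and we can take $c=\kappa^L/L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Loss}]
We may assume that $m(g)>0$. Put $r=1/(\gamma-1)$ and
\[
M_k=(1-c)^k\,m(g),\qquad N_k=\bigl\lceil(4A/M_k)^r\bigr\rceil,\qquad t_k=N_0+\dots+N_{k-1},
\]
with $t_0=0$. Proposition \ref{Prop:K}(i) gives $S_{N_k}\le M_k/4$. Define
\[
g_0=g,\qquad g_{k+1}=P^{N_k}g_k-cM_k,
\]
and define $\tilde g_k$ from $\tilde g$ in the same way.

Suppose that $g_k\in\mc K$ and $m(g_k)=M_k$. Then $g_{k+1}$ is non-negative by Lemma \ref{Lem:Lower}. It is also non-increasing and lies below $P^{N_k}g_k\in\mc K$. So $g_{k+1}\in\mc K$, and $m(g_{k+1})=M_{k+1}$. By induction this holds for all $k$, and likewise for $\tilde g_k$.

The subtracted constants cancel, so $P^{t_k}(g-\tilde g)=g_k-\tilde g_k$. Given $n\ge1$, choose $k$ with $t_k\le n<t_{k+1}$. Then
\[
\|P^n(g-\tilde g)\|_1\le\|g_k-\tilde g_k\|_1\le2M_k.
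\]
On the other hand $4A/M_i\ge1$ for all $i$, so summing a geometric series gives
\[
n<\sum_{i=0}^k2\,(4A/M_i)^r\le BM_k^{-r},\qquad\text{where }B=\frac{2(4A)^r}{1-(1-c)^r}.
\]
Thus $M_k\le(B/n)^{\gamma-1}$, which proves the claim with $C_0=2B^{\gamma-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Proposition \ref{Prop:Loss}, applied to $\one$ and $P^j\one$, gives $\|P^n\one-P^{n+j}\one\|_1\le C_0n^{1-\gamma}$ for all $j$. So $P^n\one$ converges in $L^1$ to a probability density $h$ with $Ph=h$, and $\pi=h\,m$ is stationary. The limit has a version in $\mc K$, namely the lower limit of an almost everywhere convergent subsequence. Lemma \ref{Lem:Lower} with $N$ large gives $h=P^Nh\ge c$ almost everywhere.

Let $\rho\in\{\one,h\}$ be the density of $\mu$. If $u\in\mc D$ and $u\le1$, then $u\rho$ and $m(u\rho)h$ belong to $\mc K$ and have the same integral. Hence
\[
\|P^n(u\rho)-m(u\rho)h\|_1\le C_0n^{1-\gamma}.
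\]
By the Jordan decomposition, a function $\phi$ of bounded variation equals $\|\phi\|_{BV}(u_1-u_2)$ for two such functions $u_1,u_2$. Therefore
\begin{equation}\label{Eq:L1}
\|P^n(\phi\rho)-m(\phi\rho)h\|_1\le2C_0\|\phi\|_{BV}\,n^{1-\gamma}.
\end{equation}
Integrating against $\psi$ and using \eqref{Eq:Dual} gives \eqref{Eq:Corr}.

Finally, functions of bounded variation are dense in $L^1$, so \eqref{Eq:L1} with $\rho=\one$ implies that $P^ng\to m(g)h$ for every $g\in L^1$. Thus $h$ is the only stationary density.
\end{proof}

\section{Noise Driven Decay of Correlations}\label{Sec:Noise}

In this section we prove Theorem \ref{Thm:Linfty}. The noise turns part of any density into a multiple of a fixed indicator function, to which \eqref{Eq:L1} applies. We split this part off, following Nummelin \cite{Nummelin}, and show that \eqref{Eq:L1} also controls what is left.

\begin{proof}[Proof of Theorem \ref{Thm:Linfty}]
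\emph{Step 1.} Let $0<s<t$ and $\delta>0$ be such that $\nu$ dominates $\delta$ times Lebesgue measure on $[s,t]$. For $x\in(0,\frac12)$, the map $\omega\mapsto f_\omega(x)$ is strictly decreasing, with derivative of modulus at most $x|\log2x|\le1$. So the law of $f_\omega(x)$ dominates $\delta m$ on $[f_t(x),f_s(x)]$. By continuity, there are non-degenerate intervals $I\subset(0,\frac12)$ and $J$ such that $J\subset[f_t(x),f_s(x)]$ for all $x\in I$. It follows that
\[
Qg:=Pg-\delta\Bigl(\int_Ig\,dm\Bigr)\one_J
\]
satisfies $0\le Qg\le Pg$ almost everywhere whenever $g\ge0$. In particular, $Q$ does not increase the $L^1$ norm.

Let $0\le g\le h$. The identity $P^n-Q^n=\sum_{k=0}^{n-1}P^{n-1-k}(P-Q)Q^k$ shows that $(P^n-Q^n)g$ is a non-negative linear combination of the functions $P^j\one_J$. Its integral is $m(g)-m(Q^ng)\le1$. Apply $P^n$, and use \eqref{Eq:L1} with $\phi=\one_J$ and $\rho=\one$ on each term. This gives
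\begin{equation}\label{Eq:Split}
\bigl\|P^{2n}g-P^nQ^ng-\bigl(m(g)-m(Q^ng)\bigr)h\bigr\|_1\le C_1n^{1-\gamma},
\end{equation}
where $C_1=2C_0\|\one_J\|_{BV}/m(J)$.

\emph{Step 2.} We show that $b_n:=m(Q^nh)$ is $\mc O(n^{1-\gamma})$. For $g=h$, \eqref{Eq:Split} reads $\|P^nQ^nh-b_nh\|_1\le C_1n^{1-\gamma}$. Hence
\begin{equation}\label{Eq:Rec}
b_{3n}\le m(Q^nP^nQ^nh)\le b_n^2+C_1n^{1-\gamma}.
\end{equation}
The sequence $(b_n)$ is non-increasing, and $b_1=1-\delta\,m(J)\,\pi(I)<1$. Its limit $b$ satisfies $b\le b^2$, so $b=0$. Choose $n_0\ge1$ with $b_{n_0}\le\frac12\,3^{1-\gamma}$, and put $y_k=(3^kn_0)^{\gamma-1}b_{3^kn_0}$. By \eqref{Eq:Rec},
\[
y_{k+1}\le\tfrac12y_k+3^{\gamma-1}C_1.
\]
So $(y_k)$ is bounded, and the claim follows from the monotonicity of $(b_n)$.

\emph{Step 3.} For $0\le g\le h$ we have $m(Q^ng)\le b_n$, so \eqref{Eq:Split} gives
\[
\|P^{2n}g-m(g)h\|_1\le2b_n+C_1n^{1-\gamma}=\mc O(n^{1-\gamma}),
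\]
uniformly in $g$. One more application of $P$ gives the same bound at odd times. Now let $\rho\in\{\one,h\}$, and let $\phi\in L^\infty$ be non-zero. Since $c\rho\le h$, we may take $g=c\,\phi^\pm\rho/\|\phi\|_\infty$. Subtracting the two resulting estimates and using \eqref{Eq:Dual} completes the proof.
\end{proof}

\end{document}
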